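\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Even-Intersecting Families of $k$-Sets: The Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $k$, let $M(n,k)$ be the largest size of a uniform Eventown, that is, a family of $k$-subsets of $[n]$ with all pairwise intersections even. Put $m=\lfloor n/2\rfloor$. The atomic construction gives $M(n,k)\geq\binom{m}{k/2}$. Frankl and Tokushige studied when equality holds, and Cherkashin and Prozorov recently proved it for even $n>10k^7$. We find the threshold for all large $k$. If $k\equiv2\pmod4$ and $n\geq2k$, then
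$$M(n,k)=\binom{m}{k/2}\quad\Longleftrightarrow\quad (m-k)^2\geq m-2 .$$
The same criterion holds for $4\mid k$ unless $n\equiv0,\pm1\pmod 8$. In the remaining cases the threshold is $n=2k+(1+o(1))\sqrt{12k\ln2}$. Beyond the threshold, the atomic construction is the only extremal family.
\end{abstract}

\section{Introduction}

Many intersection theorems say that a natural construction is optimal once the ground set is large enough. One then wants to know exactly how large. For example, Erd\H os, Ko and Rado \cite{EKR} proved that a $t$-intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-t}{k-t}$ members for large $n$. The exact range $n\geq(t+1)(k-t+1)$ was found by Frankl \cite{Frankl} for large $t$ and by Wilson \cite{Wilson} in general.

We consider this question for a parity condition. A family $\mathcal F\subseteq2^{[n]}$ is an \emph{Eventown} if $|A\cap B|$ is even for all $A,B\in\mathcal F$. Put $m:=\lfloor n/2\rfloor$. Berlekamp \cite{Berlekamp} and Graver \cite{Graver} showed that $|\mathcal F|\leq2^m$. Equality holds for the \emph{atomic construction}, which consists of all unions of $m$ disjoint pairs. It also holds for every self-dual binary code.

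The linear algebra proof does not say how many members of a prescribed shape an Eventown can have. Questions of this kind have recently been studied for permutations by Banerjee, Dewan and Mishra \cite{BDM}, following Cameron, Deza and Frankl \cite{CDF}, and for multisets in \cite{BD}. The basic instance prescribes only the size of the members. For even $k=2t$, define
$$M(n,k):=\max\left\{|\mathcal F|:\mathcal F\subseteq\tbinom{[n]}{k}\text{ is an Eventown}\right\}.$$
For even $n$, this is the largest number of words of weight $k$ in a binary self-dual code of length $n$, and $M(n,k)=M(n,n-k)$. We assume $n\geq2k$. The $k$-sets of the atomic construction form the \emph{atomic family}, of size $\binom mt$.

It follows from the theorem of Deza, Erd\H os and Frankl \cite{DEF} that $M(n,k)=\binom mt$ when $n$ is large in terms of $k$. Let $n_0(k)$ be the least integer such that this holds for all $n\geq n_0(k)$. Frankl and Tokushige \cite{FT} gave a structural proof, which needs $n$ at least exponential in $k$, and proposed a linear programming approach to smaller $n$. Cherkashin and Prozorov \cite{CP} carried out this approach for even $n>10k^7$, and proved uniqueness in that range.

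Call $(n,k)$ \emph{exceptional} if $4\mid k$ and $n\equiv0,\pm1\pmod8$. We prove the following.

\begin{theorem}\label{thm:main}
There is $k_0$ with the following property. Let $k\geq k_0$ be even, let $n\geq2k$, and suppose that $(n,k)$ is not exceptional. Then
$$M(n,k)=\binom{m}{k/2}\quad\text{if and only if}\quad(m-k)^2\geq m-2 .$$
If $(m-k)^2>m-2$, then every extremal family is atomic.
\end{theorem}

In the exceptional case, doubly even codes raise the threshold.

\begin{theorem}\label{thm:exceptional}
For every $\varepsilon>0$ there is $k_0(\varepsilon)$ such that the following holds for all exceptional $(n,k)$ with $k\geq k_0(\varepsilon)$ and $n\geq2k$.
\begin{enumerate}
\item If $(n-2k)^2\geq(6\ln2+\varepsilon)n$, then $M(n,k)=\binom{m}{k/2}$ and every extremal family is atomic.
\item If $(n-2k)^2\leq(6\ln2-\varepsilon)n$, then $M(n,k)>\binom{m}{k/2}$.
\end{enumerate}
\end{theorem}

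Solving these inequalities for $n$ gives $n_0(k)$.

\begin{corollary}
For all sufficiently large even $k$,
$$n_0(k)=\begin{cases}
2k+2\left\lceil\dfrac{1+\sqrt{4k-7}}{2}\right\rceil,&\text{if }k\equiv2\pmod4,\\[3mm]
2k+(1+o(1))\sqrt{12k\ln2},&\text{if }k\equiv0\pmod4.
\end{cases}$$
\end{corollary}

Since $n_0(k)$ is always finite, $n_0(k)\leq2k+O(\sqrt k)$ holds for all even $k\geq2$. We do not compute $k_0$.

The proofs do not use linear programming. We split an arbitrary self-orthogonal code into a nearly atomic part and a rigid part. This leads to a local limit theorem, in which the weight distribution is a mixture of Gaussians. It follows that a code competing with the atomic family is atomic on all but $o(n)$ points, up to one parity condition. Such codes are then compared with the atomic family exactly.

Two earlier ideas about weight enumerators are closely related. Roychowdhury and Vatan \cite{RV} bounded the weight distribution of a self-orthogonal code using unitary transformations, as we do in Lemma~\ref{lem:rigid}. Kominers \cite{Kominers} used two disjoint information sets to show that the half-weight distribution of a self-dual code is dominated in convex order by that of the atomic code. For self-dual codes this contains the bound on $W_D$ in Lemma~\ref{lem:two}. It does not compare individual weights, and by Theorem~\ref{thm:main} that comparison can fail.

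\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the facts about codes that we need. Section~\ref{sec:structure} proves the decomposition, the resulting bounds on weight enumerators, and the local limit theorem. In Section~\ref{sec:main} we prove Theorems~\ref{thm:main} and~\ref{thm:exceptional}, and note a by-product for permutations. A calculus lemma is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $X\ll Y$ for $X=O(Y)$, and $c$ denotes a positive constant that may change from line to line. Constants are absolute unless stated otherwise. With each $r\in(0,1]$ we associate
$$Z:=\frac{1-r^2}{1+r^2},\qquad R:=\frac{2r}{1+r^2},\qquad\eta:=R^2Z^2 .$$
Then $R^2+Z^2=1$, and for $y=re^{\ii\theta}$ we have
\begin{equation}\label{eq:moduli}
\frac{|1+y^2|^2}{(1+r^2)^2}=1-R^2\sin^2\theta,\qquad
\frac{|1-y^2|^2}{(1+r^2)^2}=1-R^2\cos^2\theta .
\end{equation}

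\subsection{Self-Orthogonal Codes}

See \cite{RS} for background. We identify sets with binary vectors, and a \emph{code} is a subspace of $\F_2^s$. For $U\subseteq\F_2^s$, let $A_k(U)$ be the number of its vectors of weight $k$, and let $W_U(y):=\sum_{x\in U}y^{|x|}$. For a code $D$ and $u,v\in\F_2^s$, Poisson summation gives the MacWilliams identity in the form
\begin{equation}\label{eq:poisson}
\sum_{x\in u+D}(-1)^{v\cdot x}\varphi_0^{s-|x|}\varphi_1^{|x|}
=\frac{|D|}{2^s}\sum_{w\in v+D^\perp}(-1)^{u\cdot(v+w)}(\varphi_0+\varphi_1)^{s-|w|}(\varphi_0-\varphi_1)^{|w|}.
\end{equation}

We call $D$ \emph{maximal} if $D\subseteq D^\perp$ and $\dim D=\lfloor s/2\rfloor$. Every Eventown lies in a maximal code, so $M(n,k)$ is the maximum of $A_k(C)$ over maximal codes $C$ of length $n$. A maximal code $D$ consists of exactly the even-weight vectors of $D^\perp$. The map $x\mapsto\ii^{|x|}$ is a $\pm1$-valued character of $D$. If it is trivial, $D$ is \emph{doubly even}. This forces $s\equiv0,\pm1\pmod8$, as one sees from \eqref{eq:poisson} with $u=v=0$ and $(\varphi_0,\varphi_1)=(1,\ii)$.

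A word of weight two splits off from a maximal code as a direct summand. Deleting all such summands, and the identically zero coordinate if there is one, leaves a maximal code called the \emph{reduced part}. A code equal to its reduced part is \emph{reduced}. Its length is $0$ or at least $4$, and its dual has no word of weight $1$ or $2$.

\begin{lemma}[Gleason; Elkies {\cite[Theorem 1A]{Elkies}}]\label{lem:gleason}
Let $D$ be a reduced code of even length $s=2\mu$. Then
$$W_D(y)=(1+y^2)^\mu\sum_{0\leq i\leq\mu/4}\gamma_i\left(\frac{4y^2(1-y^2)^2}{(1+y^2)^4}\right)^i$$
for some real numbers $\gamma_i$, and $A_4(D)\geq s(22-s)/8$.
\end{lemma}

Comparing the coefficients of $1,y^2,y^4$, we obtain
\begin{equation}\label{eq:gamma}
\gamma_0=1,\qquad\gamma_1=-\frac\mu4,\qquad\gamma_2=\frac{\mu(\mu-11)+2A_4(D)}{32}\geq0 .
\end{equation}

\subsection{Information Sets}

A set $I$ of coordinates is an \emph{information set} of a code $G$ if restriction to $I$ is a bijection $G\to\F_2^I$. The matroid base packing theorem takes the following form for codes.

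\begin{lemma}[Edmonds \cite{Edmonds}]\label{lem:edmonds}
If $|\supp G'|\geq q\dim G'$ for every subcode $G'$ of $G$, then $G$ has $q$ pairwise disjoint information sets.
\end{lemma}

\begin{lemma}\label{lem:holder}
Let $I_1,\dots,I_q$ be disjoint information sets of a $d$-dimensional code, let $U$ be a coset of the code, and let $y_1,\dots,y_q\in[0,1]$. Then
$$\sum_{x\in U}\prod_{l=1}^qy_l^{|x\cap I_l|}\leq(1+y_1\cdots y_q)^d .$$
\end{lemma}

\begin{proof}
By continuity we may assume $0<y_l<1$. Put $y=y_1\cdots y_q$. Apply H\"older's inequality with exponents $\ln y/\ln y_l$, and use $\sum_{x\in U}y^{|x\cap I_l|}=(1+y)^d$.
\end{proof}

\begin{lemma}\label{lem:two}
A maximal code $D$ of dimension $\mu$ has two disjoint information sets. Every coset $U$ of $D$ satisfies $W_U(r)\leq\max(1,r)(1+r^2)^\mu$ for all $r\geq0$.
\end{lemma}

\begin{proof}
The first points of the nonzero words form an information set, and so do their last points. These sets are disjoint, because a word starting at $a$ and a word ending at $a$ would meet in exactly one point. At most one coordinate lies in neither set, so the bound follows from the Cauchy--Schwarz inequality.
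\end{proof}

\subsection{Binomial Estimates}

Let $0<t\leq m/2$ and $r^2=t/(m-t)$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\binom mt\asymp t^{-1/2}r^{-2t}(1+r^2)^m,\qquad\binom mt\gg2^mm^{-1/2}e^{-(m-2t)^2/m}.
\end{equation}
If $t\to\infty$ and $j\sim m$, then the largest point probability of $\mathrm{Bin}(j,t/m)$ is asymptotic to $\PP(\mathrm{Bin}(m,t/m)=t)$. Hence, uniformly in the integer $i$,
\begin{equation}\label{eq:mode}
\binom j{t-i}\leq(1+o(1))\,r^{2i}(1+r^2)^{j-m}\binom mt .
\end{equation}

\section{Bounds for Weight Enumerators}\label{sec:structure}

\subsection{Decomposition Along a Matching}

Let $C$ be a maximal code of length $n$. A \emph{matching} is a set $P$ of disjoint pairs in $[n]$. Let $S$ be the set of points it misses. Define the linear map $\pi:\F_2^n\to\F_2^P$ by letting $\pi(x)$ be the set of pairs that meet $x$ in exactly one point. We use the following notation throughout:
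$$j:=|P|,\qquad s:=|S|,\qquad\mu:=\lfloor s/2\rfloor=m-j,\qquad G:=\pi(C),\qquad d:=\dim G .$$
We call $d$ the \emph{rank} $\rk_C(P)$ of the matching. For $g\in G$ put $C_g:=C\cap\pi^{-1}(g)$. The \emph{residual code} $D$ is the restriction of $C_0$ to $S$. Finally, $\widehat C\supseteq C_0$ is the direct sum of $D$ and the span of the pairs in $P$.

\begin{lemma}\label{lem:expansion}
The codes $D$ and $\widehat C$ are maximal, and the union of a set $h\subseteq P$ of pairs lies in $C$ if and only if $h\in G^\perp$. Moreover, let $U\subseteq\F_2^n$ be a coset of $C_0$ with $\pi(U)=\{g\}$, and let $v\in\F_2^n$. Then
\begin{equation}\label{eq:expansion}
\sum_{x\in U}(-1)^{v\cdot x}y^{|x|}
=2^{-d}\sum_{\substack{h\in\pi(v)+G\\h\cap g=\varnothing}}\pm(2y)^{|g|}(1-y^2)^{|h|}(1+y^2)^{j-|g|-|h|}\sum_{x\in U|_S}(-1)^{v_h\cdot x}y^{|x|},
\end{equation}
where $v_h\in v+C$ is any vector with $\pi(v_h)=h$. The sign is $+$ when $v=v_h=0$.
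\end{lemma}

\begin{proof}
A union of pairs has even weight, so it lies in $C$ exactly when it is orthogonal to $C$. This is the condition $h\in G^\perp$. These words form the kernel of the restriction $C_0\to D$. Thus $\dim D=(m-d)-(j-d)=\mu$. Both $D$ and $\widehat C$ are self-orthogonal, and hence maximal.

Write $U=u+C_0$. For $x\in\widehat C$, the functional $w\mapsto w\cdot x$ on $C$ vanishes on $C_0$, and it is zero exactly when $x\in C_0$. So the indicator of $U$ on $u+\widehat C$ is
$$2^{-d}\sum_{w\in C/C_0}(-1)^{w\cdot(x+u)} .$$
Insert this in the left side of \eqref{eq:expansion}, and put $v_h=v+w$. The sum over $u+\widehat C$ factors over $S$ and the pairs. A pair contributes $1+y^2$ if it lies in neither $g$ nor $h$. It contributes $1-y^2$ if it lies only in $h$, $\pm2y$ if it lies only in $g$, and $0$ if it lies in both.
\end{proof}

\begin{definition}
A maximal code $D$ is \emph{rigid} if $|Q|\leq8\rk_D(Q)$ for every matching $Q$. A matching $P$ is \emph{optimal} for $C$ if it maximizes $|P|-8\rk_C(P)$.
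\end{definition}

\begin{lemma}\label{lem:optimal}
If $P$ is optimal, then $D$ is rigid and every subcode of $G$ has eight disjoint information sets.
\end{lemma}

\begin{proof}
Adding to $P$ a matching $Q$ on $S$ raises the rank by $\rk_D(Q)$, so $D$ is rigid. If $G'$ is a subcode of $G$, deleting the pairs in $\supp G'$ lowers the rank by at least $\dim G'$. So $|\supp G'|\geq8\dim G'$, and Lemma~\ref{lem:edmonds} applies to every subcode of $G$.
\end{proof}

\subsection{Rigid Codes}

For rigid codes, Lemma~\ref{lem:two} can be improved by an exponential factor, even at complex arguments.

\begin{lemma}\label{lem:rigid}
Let $U$ be a coset of a rigid code $D$ of length $s$ and dimension $\mu$. For $0<r\leq1$, $\theta\in\mathbb R$ and $v\in\F_2^s$,
\begin{align}
W_U(r)&\leq(1+r^2)^\mu e^{-c\mu\eta},\label{eq:rigid-real}\\
\Big|\sum_{x\in U}(-1)^{v\cdot x}(re^{\ii\theta})^{|x|}\Big|&\ll(1+r^2)^\mu e^{-csR^2\sin^22\theta}.\label{eq:rigid-complex}
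\end{align}
\end{lemma}

\begin{proof}
Let $I,J$ be disjoint information sets of $D$. For each $a\in J$ there is $L_a\subseteq I$ with $x_a=L_a\cdot x$ on $D$, and the vectors $L_a$ are independent. Choose $B\subseteq J$ as large as possible such that $\mathcal L:=\operatorname{span}\{L_a:a\in B\}$ has two disjoint information sets $I_1,I_2\subseteq I$. Put $b:=|B|$. We first show that $b\geq\mu/27$.

For $a\in J\setminus B$ and $l=1,2$, let $L_a^{(l)}$ be the vector of $L_a+\mathcal L$ that vanishes on $I_l$. If both vectors had at least two points outside $I_1\cup I_2$, we could add $a$ to $B$ and add distinct points to $I_1$ and $I_2$. So, on $D$, the coordinate $x_a$ is a linear form in the $3b$ coordinates $B\cup I_1\cup I_2$, plus at most one further coordinate $x_{a'}$ with $a'\in I$. The $\mu$ coordinates in $J$ are independent, so at least $\mu-3b$ distinct points $a'$ occur. Choosing one $a$ for each of them gives a matching of rank at most $3b$. Rigidity now yields $\mu-3b\leq24b$.

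Consider the probability distribution $\PP_I(x)=r^{2|x\cap I|}(1+r^2)^{-\mu}$ on $D$, and define $\PP_J$ likewise. Under $\PP_I$, the signs $(-1)^{x_a}$ with $a\in I$ are independent and have mean $Z$. Put $\tau:=Z/6$ and $F(x):=\prod_{a\in B}(1+\tau(-1)^{x_a})$. By the Cauchy--Schwarz inequality,
$$\frac{W_D(r)}{(1+r^2)^\mu}\leq\sum_{x\in D}\sqrt{\PP_I(x)\PP_J(x)}\leq\big(\E_I[F]\;\E_J[1/F]\big)^{1/2}.$$
Write $L_\xi=\sum_{a\in\xi}L_a$. The code $\{(\xi,L_\xi):\xi\subseteq B\}$ has the disjoint information sets $B,I_1,I_2$. Using Lemma~\ref{lem:holder} for the first expectation, we get
$$\E_I[F]=\sum_{\xi\subseteq B}\tau^{|\xi|}Z^{|L_\xi|}\leq(1+\tau Z^2)^b,\qquad\E_J[1/F]=\left(\frac{1-\tau Z}{1-\tau^2}\right)^b.$$
Furthermore,
$$(1+\tau Z^2)(1-\tau Z)=1-\tau^2-\tau(1-Z)\big(Z-\tau(1+Z+Z^2)\big)\leq1-\tau^2-\frac\eta{24}.$$
This proves \eqref{eq:rigid-real} for $U=D$. It holds for all cosets because $W_U(r)\leq W_D(r)$ by \eqref{eq:poisson}.

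For \eqref{eq:rigid-complex}, call the left side of \eqref{eq:poisson} a \emph{signed sum} $T(\varphi)$. Let $\varphi\in\mathbb C^2$ be a unit vector, and put $\zeta=|\varphi_0|^2-|\varphi_1|^2$. Applying \eqref{eq:rigid-real} to $u+D$ or to $\1+u+D$ gives
$$|T(\varphi)|\leq e^{-c\mu\zeta^2(1-\zeta^2)} .$$
By \eqref{eq:poisson}, $T(\varphi)$ is a combination, with coefficients of modulus at most $1$, of at most two signed sums evaluated at $H\varphi:=(\varphi_0+\varphi_1,\varphi_0-\varphi_1)/\sqrt2$. Also $\ii^{|u+x|}=\ii^{|u|}\ii^{|x|}(-1)^{u\cdot x}$, and $\ii^{|x|}$ is a character of $D$. So $T(\varphi)$ is a unit multiple of a signed sum evaluated at $(\varphi_0,\ii\varphi_1)$.

Take $\varphi=(1,re^{\ii\theta})/\sqrt{1+r^2}$. At the three points $\varphi$, $H\varphi$ and $H(\varphi_0,\ii\varphi_1)$, the values of $\zeta$ are $Z$, $R\cos\theta$ and $-R\sin\theta$. The corresponding values of $\zeta^2(1-\zeta^2)$ add up to
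$$2R^2Z^2+\tfrac12R^4\sin^22\theta\geq\tfrac12R^2\sin^22\theta .$$
Using the largest of the three proves \eqref{eq:rigid-complex}.
\end{proof}

We also need that cosets of rigid codes have few vectors of small weight.

\begin{lemma}\label{lem:low}
Fix $L>0$. As $n\to\infty$, uniformly over all cosets $U$ of rigid codes of length at most $n$,
$$\sum_{x\in U\setminus\{0\}}(L/\sqrt n)^{|x|}=o(1).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, the weights above $w$ contribute at most $2^{-w}W_U(2L/\sqrt n)\leq2^{-w}e^{2L^2}$. So it suffices to prove $A_w(U)=o(n^{w/2})$ for each fixed $w\geq1$. Suppose instead that $A_w(U)\geq\varepsilon n^{w/2}$ for arbitrarily large $n$.

Let $I,J$ be disjoint information sets of the rigid code $D$. A vector of $U$ is determined by its restriction to either of them. So only $O_w(n^{(w-1)/2})$ vectors have fewer than $w/2$ points in $I$ or in $J$. Hence $w=2q$, and at least $\varepsilon n^q/2$ of the $q$-subsets of $I$ are restrictions of vectors of weight $w$ in $U$. By a theorem of Erd\H os \cite{Erdos}, these $q$-sets contain a complete $q$-partite hypergraph whose parts $I_1,\dots,I_q$ have sizes tending to infinity.

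Let $x(a_1,\dots,a_q)\in U$ be the vector corresponding to an edge. Fix $b_l\in I_l$. For $a\in I_l\setminus\{b_l\}$, let $u_a\in D$ be the word with $u_a\cap I=\{a,b_l\}$. Then
$$x(a_1,\dots,a_q)=x(b_1,\dots,b_q)+u_{a_1}+\dots+u_{a_q}.$$
Each $u_a$ is the difference of two vectors of weight $w$, so $|u_a|\leq2w$. By the sunflower lemma \cite{ER}, for each $l$ an unbounded number of the words $u_a$ with $a\in I_l$ form a sunflower. Its petals are nonempty and disjoint, and the sum of any two petals lies in $D$.

Two petals of size one would give a matching of size $1$ and rank $0$. Nine petals of size two would give a matching of size $9$ and rank at most $1$. Both contradict rigidity. We can therefore choose $a_1,\dots,a_q$ greedily so that their petals have size at least $3$, are pairwise disjoint, and avoid $x(b_1,\dots,b_q)$ and all $q$ kernels. Then $|x(a_1,\dots,a_q)|\geq3q>w$, a contradiction.
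\end{proof}

\subsection{General Codes}

For the rest of this section, $P$ is an optimal matching for the maximal code $C$, and $\E_g$ denotes the average over $g\in G$. For a coset $U$ of $C_0$ with $\pi(U)=\{g\}$, we put
$$\ell:=n-2|g|=s+2(j-|g|).$$

\begin{lemma}\label{lem:general}
For $0<r\leq1$,
\begin{equation}\label{eq:general-real}
W_C(r)\leq(1+r^2)^me^{-c\mu\eta}\big(\E_ge^{-\eta|g|/2}\big)^{1/2}.
\end{equation}
In particular, if $C$ is reduced, then
\begin{equation}\label{eq:reduced}
W_C(r)\leq\big(1-c\min(1,n\eta)\big)(1+r^2)^m .
\end{equation}
Moreover, every coset $U$ of $C_0$ satisfies
\begin{equation}\label{eq:general-complex}
|W_U(re^{\ii\theta})|\ll2^{-d}(1+r^2)^mR^{|g|}(1+Z^4)^{\min(d,\ell/16)}e^{-c\ell R^2\sin^22\theta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:expansion} and \eqref{eq:rigid-real},
$$W_C(r)\leq(1+r^2)^me^{-c\mu\eta}\,2^{-d}W_G(R)W_G(Z).$$
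The last product is symmetric in $R$ and $Z$, so assume $\lambda:=Z^2\leq1/2$. By Lemmas~\ref{lem:holder} and~\ref{lem:optimal},
$$2^{-d}W_G(R)W_G(Z)^2\leq\left(\frac{1+R^8}2(1+Z^8)^2\right)^d\leq e^{d(-\lambda/2+2\lambda^4)}\leq1 .$$
Thus $2^{-d}W_G(R)W_G(Z)\leq(\E_gR^{|g|})^{1/2}$. Since $R\leq e^{-\eta/2}$, we obtain \eqref{eq:general-real}.

If $C$ is reduced, then no pair of $P$ lies in $C$, so $G$ has full support and $\E_g|g|=j/2$. Hence at least a third of the words of $G$ have weight at least $j/4$. As $\mu+j=m$, \eqref{eq:reduced} follows from \eqref{eq:general-real}.

Now let $y=re^{\ii\theta}$, and let $\alpha\geq\beta$ be the two numbers $|1\pm y^2|/(1+r^2)$. By \eqref{eq:moduli},
$$\alpha^2\leq1-\tfrac14R^2\sin^22\theta,\qquad\alpha^2+\beta^2=1+Z^2,\qquad\alpha^4+\beta^4\leq1+Z^4 .$$
Put $j'=j-|g|$. The words $h\in G$ disjoint from $g$ form a subcode, whose dimension $d'$ satisfies $d'\leq j'/8\leq\ell/16$. Apply Lemma~\ref{lem:holder}, with four information sets, to this subcode or to its translate by $\1+g$. This gives
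$$\sum_h\frac{|1-y^2|^{|h|}\,|1+y^2|^{j'-|h|}}{(1+r^2)^{j'}}\leq\alpha^{j'}\Big(1+\frac{\beta^4}{\alpha^4}\Big)^{d'}\leq\alpha^{j'/2}(1+Z^4)^{d'} .$$
Inserting this and \eqref{eq:rigid-complex} in \eqref{eq:expansion} proves \eqref{eq:general-complex}.
\end{proof}

When $\ell$ is small, the weights in $U$ are concentrated near $n/2$.

\begin{lemma}\label{lem:narrow}
Let $k$ be an integer with $\delta:=n-2k>0$, and let $U$ be a coset of $C_0$. If $\ell<\delta$ then $A_k(U)=0$, and otherwise
$$A_k(U)\ll|U|\,\delta^{-1}e^{-\delta^2/(10\ell)} .$$
Consequently, every coset $U'$ of $C$ satisfies $A_k(U')\ll|U'|\,\delta^{-1}e^{-\delta^2/(10n)}$.
\end{lemma}

\begin{proof}
If $\ell<\delta$, then all vectors of $U$ have weight at least $|g|>k$. Otherwise choose $r$ so that $Z=\delta/(2\ell)\leq1/2$. Cauchy's formula, \eqref{eq:general-complex} and the identity $1+r^2=2r/R$ give
$$A_k(U)\ll2^{m-d}\,\ell^{-1/2}\,r^{\delta/2}R^{-\ell/2}(1+Z^4)^{\ell/16}.$$
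The last three factors are at most $e^{-\ell Z^2}$, $e^{\ell Z^2/3}$ and $e^{\ell Z^2/64}$. Hence $A_k(U)\ll|U|\,\ell^{-1/2}e^{-\delta^2/(8\ell)}$, which implies the stated bound. Finally, $U'$ is a union of cosets of $C_0$, each with $\ell\leq n$.
\end{proof}

\subsection{A Local Limit Theorem}

For even $k=2t$ and $U\subseteq\F_2^n$, define
$$a(U):=A_k(U)\Big/\binom mt .$$
For $z>0$ and $0<V\leq2$, put
$$f_z(V):=\sqrt{\frac2V}\,\exp\left(\frac{z^2}4-\frac{z^2}{2V}\right),\qquad f_z(0):=0 .$$

\begin{theorem}\label{thm:local}
Let $n\to\infty$, with $k$ even and $(n-2k)/\sqrt n\to z\in(0,\infty)$. For $g\in G$, put $V_g:=(s+4(j-|g|))/n$, and let $w_g$ be twice the proportion of words of $C_g$ whose weight is congruent to $k$ modulo $4$. Then
$$a(C)=\E_g\big[w_gf_z(V_g)\big]+o(1).$$
\end{theorem}

\begin{proof}
We have $\binom mt\sim2^{m+1}(\pi n)^{-1/2}e^{-z^2/4}$. The cosets $C_g$ with $\ell<\varepsilon n$ have $V_g<2\varepsilon$. By Lemma~\ref{lem:narrow}, their limiting contribution to either side tends to $0$ with $\varepsilon$. So fix $\varepsilon>0$, suppose that $\ell\geq\varepsilon n$, and let $x$ be uniform in $C_g$. Since all weights are even,
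\begin{equation}\label{eq:inversion}
\PP(|x|=k)=\frac1\pi\int_{-\pi/4}^{\pi/4}\E\Big[\big(1+\ii^{|x|-k}\big)e^{\ii\theta(|x|-k)}\Big]\,d\theta .
\end{equation}
By \eqref{eq:general-complex} with $r=1$, the integrand is $O(e^{-c\varepsilon n\theta^2})$.

Let $\theta=\tau/\sqrt n$ with $\tau$ bounded. For $v\in\F_2^n$, expand
$$\psi_v:=\E\big[(-1)^{v\cdot x}e^{\ii\theta(|x|-n/2)}\big]$$
by \eqref{eq:expansion}. The term indexed by $h$ has modulus at most $|\theta|^{|h|}$. By Lemma~\ref{lem:holder} with eight information sets, the terms with $h\neq0$ contribute at most $|\theta|^{1/2}(1+\theta^4)^d=o(1)$. A term with $h=0$ occurs only if $\pi(v)\in G$. By \eqref{eq:poisson}, it equals
$$\pm(\cos\theta)^{j-|g|}\sum_{w\in v_0|_S+D^\perp}\pm\big(\cos\tfrac\theta2\big)^{s-|w|}\big(-\ii\sin\tfrac\theta2\big)^{|w|}.$$
Here $w$ runs over at most two cosets of $D$, so the terms with $w\neq0$ contribute $o(1)$ by Lemma~\ref{lem:low}. The term $w=0$ occurs only if $v\in C_0^\perp$, and it has positive sign when $v=0$. Therefore, uniformly in $g$,
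$$\psi_0=e^{-V_g\tau^2/8}+o(1),\qquad\psi_v=o(1)\quad\text{if }v\notin C_0^\perp .$$

Choose $v$ so that $\ii^{|x|}=(-1)^{v\cdot x}$ on $C$. If $v\in C_0^\perp$, then $1+\ii^{|x|-k}$ is constant on $C_g$ and equals $w_g$. Otherwise $w_g=1$. In both cases the integrand in \eqref{eq:inversion} is $w_ge^{-V_g\tau^2/8+\ii\tau z/2}+o(1)$. Dominated convergence gives
$$\sqrt n\,\PP(|x|=k)=w_g\sqrt{\frac8{\pi V_g}}\,e^{-z^2/(2V_g)}+o(1).$$
Averaging over $g$ completes the proof.
\end{proof}

\section{Even-Intersecting Families of $k$-Sets}\label{sec:main}

We argue with a sequence of pairs $(n,k)$ in which $k=2t\to\infty$. Put $\delta:=n-2k$, and assume that, for some fixed $\varepsilon_0>0$,
\begin{equation}\label{eq:hyp}
m-k\geq\sqrt{m-2},\qquad\text{and}\qquad\delta^2\geq(6\ln2+\varepsilon_0)n\ \text{ if $(n,k)$ is exceptional.}
\end{equation}
We pass to subsequences freely. All assertions about the sequence refer to the large terms of a suitable subsequence, and constants may now depend on it. In particular, $\delta/\sqrt n\to z\in[\sqrt2,\infty]$.

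From now on $r^2=t/(m-t)$. Thus $Z=(m-k)/m$ and $nR^2\asymp t$. Since $\delta^2\geq n$, \eqref{eq:stirling} gives
\begin{equation}\label{eq:normal}
2^m\delta^{-1}\ll e^{\delta^2/n}\binom mt .
\end{equation}

\subsection{The Structure of an Extremal Code}

Call a matching \emph{homogeneous} for $C$ if $\pi(C)\subseteq\{0,\1\}$. Equivalently, all its pairs define the same linear functional on $C$.

\begin{proposition}\label{prop:structure}
Assume \eqref{eq:hyp}, and let $C$ be a maximal code with $a(C)\geq1$. Then some homogeneous matching covers $n-o(n)$ points.
\end{proposition}

\begin{proof}
Let $P$ be an optimal matching. It suffices to prove that
\begin{equation}\label{eq:goal}
s=o(n)\qquad\text{and}\qquad\E_g\big[|g|(j-|g|)\big]=o(n^2).
\end{equation}
Indeed, two pairs of $P$ with different functionals are separated by half of the words of $G$. So \eqref{eq:goal} implies that $j-o(n)$ pairs share one functional.

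\textbf{Case 1:} $z<\infty$.

Theorem~\ref{thm:local} gives $\E_g[w_gf_z(V_g)]\geq1-o(1)$. Since $2-V_g=(s+4|g|)/n$, we have
$$V_g(2-V_g)\geq\frac{s^2+16|g|(j-|g|)}{n^2}.$$
So it is enough to show that the distance from $V_g$ to $\{0,2\}$ tends to $0$ in probability. By Lemma~\ref{lem:calculus}, $f_z$ is strictly increasing on $[0,2]$, and $f_z(2)=1$.

If $C_0$ is not doubly even, then $w_g=1$ for all $g$. Hence $V_g\to2$ in probability.

Suppose now that $C_0$ is doubly even. By Lemma~\ref{lem:expansion}, all words of $G^\perp$ have even weight. So $\1\in G$, and $V_{g+\1}=2-V_g$.

If $C$ is not doubly even, then $w_g=2$ on half of $G$ and $w_g=0$ on the other half. Hence $V_g=2-o(1)$ for a proportion $1/2-o(1)$ of the words $g$. Their complements satisfy $V_g=o(1)$, and together these are almost all words of $G$.

If $C$ is doubly even, then $(n,k)$ is exceptional, because $A_k(C)>0$. So $z^2>6\ln2$ and $w_g=2$ for all $g$. By symmetry,
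$$\E_g\big[f_z(V_g)+f_z(2-V_g)\big]\geq1-o(1).$$
The second part of Lemma~\ref{lem:calculus} finishes this case.

\textbf{Case 2:} $z=\infty$.

Both $nZ^2$ and $nR^2$ tend to infinity, so $n\eta\to\infty$. By Lemma~\ref{lem:narrow} and \eqref{eq:normal}, the cosets $C_g$ with $\ell\leq n/20$ contribute $O(e^{-\delta^2/n})=o(1)$ to $a(C)$. Define
$$u_g:=2^{-d}(1+Z^4)^dR^{|g|},\qquad v_g:=\frac{W_{C_g}(r)}{(1+r^2)^m}.$$
For $\ell>n/20$, take the geometric mean of \eqref{eq:general-complex} and the trivial bound $|W_{C_g}(re^{\ii\theta})|\leq W_{C_g}(r)$. Cauchy's formula and \eqref{eq:stirling} then give $a(C_g)\ll\sqrt{u_gv_g}$. Lemma~\ref{lem:two} gives $\sum_gv_g\leq1$, and Lemma~\ref{lem:holder} gives
$$\sum_gu_gR^{-|g|/2}\leq\left(\frac{(1+Z^4)(1+R^4)}2\right)^d=\Big(1-\eta+\frac{\eta^2}2\Big)^d\leq1 .$$
The Cauchy--Schwarz inequality now has two consequences. First, for fixed $\varepsilon>0$, the cosets with $|g|\geq\varepsilon n$ contribute $O(R^{\varepsilon n/4})+o(1)=o(1)$ to $a(C)$. Second, $\sum_gv_g\gg1$.

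By \eqref{eq:general-real}, the second consequence gives $s=O(1/\eta)=o(n)$. It also gives a set $X\subseteq G$ with $|X|\gg|G|$ whose words have weight $O(1/\eta)=o(n)$.

Let $G_1$ be the span of $X$. Each word of $G_1$ is a sum of at most $3|G|/|X|$ words of $X$. Indeed, in a shortest such sum, the translates of $X$ by every third partial sum are disjoint. The size of the support of a code is twice its average weight, so $|\supp G_1|=o(n)$.

If some word outside $G_1$ has weight $o(n)$ along a subsequence, adjoin it to $G_1$. As $G_1$ has bounded index, this process stops. Then all words outside $G_1$ have weight $\gg n$, and the first consequence shows that
$$a(C')\geq1-o(1),\qquad\text{where }C':=\bigcup_{g\in G_1}C_g .$$

Suppose that \eqref{eq:goal} fails. Then some $h\in G$ has $\min(|h|,j-|h|)\geq2\varepsilon n$, with $\varepsilon>0$ fixed. Let $P_1:=P\setminus\supp G_1$, with $j_1\sim m$ pairs and residual code $D_1$. A word of $C'$ consists of a word $x'\in D_1$ and the union of a set $T\subseteq P_1$. It is orthogonal to a fixed word of $C_h$, so $x'$ determines the parity of $|T\cap h|$.

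If $|x'|=2i$ and $h_1=|h\cap P_1|$, the number of choices of $T$ giving weight $k$ is therefore at most
$$\frac12\binom{j_1}{t-i}+\frac12\Big|[y^{k-2i}](1-y^2)^{h_1}(1+y^2)^{j_1-h_1}\Big| .$$
By \eqref{eq:moduli} and Cauchy's estimate, the coefficient has modulus at most $r^{2i-k}(1+r^2)^{j_1}(1-R^2/2)^{\varepsilon n}$. The last factor is $o(t^{-1/2})$. Summing over $x'$, and using \eqref{eq:stirling}, \eqref{eq:mode} and Lemma~\ref{lem:two}, we obtain $a(C')\leq1/2+o(1)$. This is a contradiction.
\end{proof}

\subsection{Codes Close to the Atomic Code}

We use the normalized Krawtchouk numbers
$$\kappa_i:=[y^k](1-y^2)^i(1+y^2)^{m-i}\Big/\binom mt .$$
They satisfy $\kappa_0=1$, $\kappa_1=Z$ and the standard recurrence
\begin{equation}\label{eq:recurrence}
(m-i)\kappa_{i+1}=mZ\kappa_i-i\kappa_{i-1}.
\end{equation}
In particular, $\kappa_2=(mZ^2-1)/(m-1)$. Applying this formula with $(m-2,t-1)$ in place of $(m,t)$, we get, for all $m\geq4$ and $1\leq t<m$,
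\begin{equation}\label{eq:threshold}
\binom mt(\kappa_2-\kappa_4)=[y^k]\,4y^2(1-y^2)^2(1+y^2)^{m-4}=4\binom{m-2}{t-1}\frac{(m-k)^2-(m-2)}{(m-2)(m-3)} .
\end{equation}
This identity is the source of the criterion in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exact}
Assume \eqref{eq:hyp}, and let $C$ be a maximal code whose reduced part $D$ has length $s$, where $0<s=o(n)$. Then $a(C)\leq1$, with strict inequality if $(m-k)^2>m-2$. If $s\geq24$, then $1-a(C)\gg(s/n)^2$.
\end{proposition}

\begin{proof}
Write $s=2\mu+\nu$ with $\nu\in\{0,1\}$. Then $\mu\geq2$, and
$$A_k(C)=\sum_{x\in D}\binom{m-\mu}{t-|x|/2}.$$
If $s\eta\gg1$, then \eqref{eq:mode} and \eqref{eq:reduced} give $1-a(C)\gg1$. So assume $s\eta\to0$. Then either $sr^2\to0$ or $sZ^2\to0$.

Suppose that $sr^2\to0$. The zero word contributes at most $(1-t/m)^\mu=(1+r^2)^{-\mu}$ to $a(C)$. Every other word $x\in D$ has weight at least $4$ and contributes at most $r^{|x|}$. By Lemma~\ref{lem:two}, these words together contribute at most $(sr^2)^2W_D(s^{-1/2})\ll(sr^2)^2$. Hence $1-a(C)\gg sr^2\gg s/n$.

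It remains to treat $sZ^2\to0$. Put $\zeta=(1-y^2)/(1+y^2)$, and write
$$W_D(y)=(1+y^2)^\mu\rho(\zeta),\qquad\rho(\zeta)=\sum_{i=0}^\mu\rho_i\zeta^i,\qquad\text{so that}\qquad a(C)=\sum_{i=0}^\mu\rho_i\kappa_i .$$
For complex $\zeta$ with $|\zeta|\leq1/2$ we have $|y|\leq2$. So Lemma~\ref{lem:two} gives
$$|\rho(\zeta)|\leq2\left(\frac{|1+\zeta|+|1-\zeta|}2\right)^\mu\leq2(1+|\zeta|^2)^{\mu/2}.$$
Cauchy's estimate at radius $\frac12\sqrt{i/\mu}$ yields $|\rho_i|\leq2e^{i/8}(4\mu/i)^{i/2}$.

Since $mZ^2\geq1/2$, \eqref{eq:recurrence} gives $|\kappa_{i+1}|\leq2Z|\kappa_i|+4iZ^2|\kappa_{i-1}|$ for $i\leq m/2$. By induction, $|\kappa_i|\leq(4Z)^ii^{i/2}$ in this range. Therefore
\begin{equation}\label{eq:tail}
|\rho_i\kappa_i|\leq2(50sZ^2)^{i/2}.
\end{equation}

To find the first coefficients, put $\omega=(1-y)/(1+y)=\zeta/2+\zeta^3/8+O(\zeta^5)$ and $B_i=A_i(D^\perp)$. By \eqref{eq:poisson},
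\begin{equation}\label{eq:dual}
\rho=(1+\omega)^{-\nu}(1+\omega^2)^{-\mu}\big(1+B_3\omega^3+B_4\omega^4+\cdots\big).
\end{equation}
Thus $\rho_0=1$, $\rho_1=-\nu/2$ and $\rho_2=-(\mu-\nu)/4$.

If $mZ^2-1\gg1$, then $\kappa_2\gg Z^2$, and \eqref{eq:tail} gives $1-a(C)\gg sZ^2\gg s/n$. So we may assume $mZ^2\to1$. Then \eqref{eq:hyp} and \eqref{eq:recurrence} give
$$\kappa_2\geq-\frac2{m(m-1)},\qquad\kappa_3\sim-2m^{-3/2},\qquad\kappa_4\sim-2m^{-2}.$$

\textbf{Case 1:} $s$ is odd.

From \eqref{eq:dual},
$$\rho_3=\frac{B_3}8+O(s),\qquad\rho_4=\frac{\mu^2}{32}+\frac{B_4-B_3}{16}+O(s).$$
In the sum $\rho_3\kappa_3+\rho_4\kappa_4$, the nonnegative numbers $B_3$ and $B_4$ have the negative coefficients $\kappa_3/8-\kappa_4/16$ and $\kappa_4/16$. Dropping these terms and using \eqref{eq:tail}, we get
$$a(C)\leq1-\frac Z2+O(sm^{-3/2})+\frac{\mu^2}{32}\kappa_4+O\big((s/m)^{5/2}\big).$$
Since $sm^{-3/2}=o(Z)$, it follows that $1-a(C)\gg(s/n)^2$.

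\textbf{Case 2:} $s$ is even.

Lemma~\ref{lem:gleason} says that $\rho(\zeta)=\sum_{i\leq\mu/4}\gamma_i(\zeta^2-\zeta^4)^i$. By \eqref{eq:threshold}, $\kappa_2-\kappa_4\geq0$, with strict inequality if $(m-k)^2>m-2$.

If $\mu\geq12$, then $\gamma_2\geq\mu^2/384$ by \eqref{eq:gamma}, and
$$a(C)=1-\frac\mu4(\kappa_2-\kappa_4)+\gamma_2\kappa_4+O\big((s/m)^3\big)\leq1-c(s/n)^2 .$$
If $\mu\leq11$, then the Gleason expansion has at most three terms, so
$$a(C)=1-\frac\mu4(\kappa_2-\kappa_4)+\gamma_2(\kappa_4-2\kappa_6+\kappa_8).$$
Here $\gamma_2\geq0$ by \eqref{eq:gamma}, and $\kappa_4-2\kappa_6+\kappa_8\sim-2m^{-2}$. Hence $a(C)\leq1$, with strict inequality if $(m-k)^2>m-2$.
\end{proof}

\subsection{The Threshold}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exceptional}]
We begin with the upper bounds and uniqueness. If one of these assertions fails, there is a sequence satisfying \eqref{eq:hyp}, with maximal codes $C$, of one of two kinds. Either $a(C)>1$, or $a(C)=1$, $(m-k)^2>m-2$ and the words of weight $k$ do not form an atomic family.

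Extend the matching of Proposition~\ref{prop:structure} to an inclusion-maximal homogeneous matching $P$. Let $s=o(n)$, $D$, $C_0$ and $\widehat C$ refer to this matching, and put $C_\1:=C\setminus C_0$. The codes $D$ and $\widehat C$ have the same reduced part. Let $s'$ be its length.

Suppose first that $A_k(C_\1)=0$. Then all words of weight $k$ in $C$ lie in $\widehat C$. If $s'=0$, they lie in an atomic family. If $s'>0$, Proposition~\ref{prop:exact} applies to $\widehat C$. Both possibilities contradict the choice of $C$.

So $A_k(C_\1)>0$. A word of $C_\1$ has exactly one point in each pair of $P$. Hence it has weight $k$ exactly when its restriction to $S$ has weight $(s-\delta)/2$. In particular $\delta\leq s$, so $s\to\infty$ and $r\to1$. The restriction of a uniformly random word of $C_\1$ is uniform on a coset of $D$. By Lemma~\ref{lem:narrow} applied to $D$, and by \eqref{eq:normal},
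$$a(C_\1)\ll e^{\delta^2/n-\delta^2/(10s)}\leq e^{-n/(20s)}=o\big((s/n)^2\big).$$
If $D$ has no word of weight two, then $s'\geq s-1$. Proposition~\ref{prop:exact} then gives $a(C)\leq a(\widehat C)+a(C_\1)<1$, a contradiction.

Therefore $D=\langle E\rangle\oplus D'$ for some pair $E$. The functional $x\mapsto E\cdot x$ vanishes on $C_0$. It also vanishes on $C_\1$, since otherwise $P\cup\{E\}$ would be homogeneous. A word of $C_0$ consists of a word $x'\in D'$, the union of a set $T\subseteq P$, and possibly $E$. It is orthogonal to a fixed word of $C_\1$, so $x'$ determines the parity of $|T|$. If the total weight is $k$, then $x'$ also determines whether $E$ is used, and hence $|T|$. By \eqref{eq:mode} and Lemma~\ref{lem:two},
$$a(C_0)\leq(1+o(1))(1+r^2)^{|P|-m}\,W_{D'}(r)\leq\frac{1+o(1)}{1+r^2}=\frac12+o(1).$$
Again $a(C)<1$. This proves the upper bounds and uniqueness.

It remains to beat the atomic family below the thresholds. Let $H_8$ be the extended Hamming code, with enumerator
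$$1+14y^4+y^8=(1+y^2)^4-4y^2(1-y^2)^2 .$$

\textbf{Construction 1:} Let $C$ be the direct sum of $H_8$ and the span of $m-4$ disjoint pairs. Then $a(C)=1-(\kappa_2-\kappa_4)$. By \eqref{eq:threshold}, this exceeds $1$ whenever $(m-k)^2<m-2$. This completes the proof of Theorem~\ref{thm:main}.

\textbf{Construction 2:} Let $(n,k)$ be exceptional. Take the direct sum of $\lfloor n/8\rfloor$ copies of $H_8$. Add a zero coordinate if $n\equiv1\pmod 8$, and add the simplex code of length $7$ if $n\equiv-1\pmod8$. The resulting code $C$ is maximal and doubly even. The weight of a random word is a sum of independent variables, with mean $n/2+O(1)$, variance $n/4+O(1)$ and span $4$. The classical local limit theorem gives, uniformly for $\delta=O(\sqrt n)$,
$$a(C)=2\sqrt2\,e^{-\delta^2/(4n)}+o(1).$$
For large $k$, this exceeds $1$ when $\delta^2\leq(6\ln2-\varepsilon)n$. This completes the proof of Theorem~\ref{thm:exceptional}.
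\end{proof}

\subsection{A Remark on Permutations}

The first-and-last-point argument of Lemma~\ref{lem:two} also applies to the problem of \cite{BDM}. Let $n$ be even, and let any two members of $\mathcal F\subseteq S_n$ agree in an even number of positions. For $\sigma\in\mathcal F$, let $a_i(\sigma)$ be the number of values $\tau(i)$ taken by those $\tau\in\mathcal F$ that agree with $\sigma$ before position $i$. Define $b_i(\sigma)$ in the same way from the positions after $i$.

Suppose that $\tau\in\mathcal F$ first differs from $\sigma$ at $i$, and that $\tau'\in\mathcal F$ last differs from $\sigma$ at $i$. Then $\sigma^{-1}\tau'(i)<i<\sigma^{-1}\tau(i)$. So the Hamming distance $d_H(\tau,\tau')=d_H(\sigma,\tau)+d_H(\sigma,\tau')-1$ is odd, which is impossible. Hence $a_i=1$ or $b_i=1$, and $a_ib_i\leq\max(i,n+1-i)$. Since $\sum_\sigma\prod_ia_i(\sigma)^{-1}=\sum_\sigma\prod_ib_i(\sigma)^{-1}=1$, the Cauchy--Schwarz inequality gives
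$$|\mathcal F|\leq\frac{n!}{(n/2)!}\leq2^{n/2}\,n!! .$$
The corresponding factor in \cite{BDM} is $e^{n/2+o(n)}$. This argument does not reach the bound $n!!$ asked for in \cite{CDF}.

\appendix
\section{Comparison of Gaussian mixtures}

\begin{lemma}\label{lem:calculus}
If $z^2\geq2$, then $f_z$ is continuous and strictly increasing on $[0,2]$. If $z^2>6\ln2$, then
$$f_z(V)+f_z(2-V)<1\qquad\text{for }0<V<2 .$$
\end{lemma}

\begin{proof}
We have $f_z'(V)/f_z(V)=(z^2-V)/(2V^2)$, and $f_z(V)\to0$ as $V\to0$. This proves the first statement.

For $0<V<2$, the value $f_z(V)$ is strictly decreasing in $z$. So it suffices to take $z^2=\lambda:=6\ln2$ and show that
$$F(\alpha):=f_z(1+\alpha)+f_z(1-\alpha)\leq1\qquad\text{for }0\leq\alpha\leq1 .$$
Here $F(0)=F(1)=1$. For $0<\alpha<1$, the sign of $F'(\alpha)$ is the sign of
\begin{align*}
\ln\frac{f_z'(1+\alpha)}{f_z'(1-\alpha)}
&=\frac{\lambda\alpha}{1-\alpha^2}-5\artanh\alpha-2\artanh\frac\alpha{\lambda-1}\\
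&=\sum_{i\text{ odd}}\left(\lambda-\frac5i-\frac2{i(\lambda-1)^i}\right)\alpha^i .
\end{align*}
Since $4<\lambda<5$, the first coefficient is negative and all the others are positive. So the series divided by $\alpha$ is increasing, and $F$ first decreases and then increases. Its maximum is therefore attained at the endpoints.
\end{proof}

\end{document}
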